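\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
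\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Central charges and ranks of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give lower bounds for the rank of a matrix factorization of an isolated singularity
in $n$ variables. We show that a graded factorization with central charge $Z$ has rank at least
$|Z|^{1/9}\cdot 1.124^{\,n}$, independently of the degree and the weights of the potential.
For factorizations without a grading we prove a nearly exponential bound in terms of
the endomorphisms of linear sections. These are partial results
towards the conjecture of Buchweitz, Greuel and Schreyer.
\end{abstract}

\section*{Introduction}

A matrix factorization of a polynomial or a power series $W$ is a free module
$E=E_0\oplus E_1$ of finite rank with an odd operator $\de$ whose square is multiplication by $W$.
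By the work of Eisenbud \cite{Eisen}, such factorizations describe maximal Cohen--Macaulay modules
over the hypersurface $W=0$. They also serve as a model for its singularity category.
This was shown by Orlov \cite{Orlov} and extended to stacks, which includes the graded case,
by Polishchuk and Vaintrob \cite{PV-stacks}.

These categorical descriptions leave open the basic question of how small a nonzero object can be.
Suppose that $W$ has an isolated critical point in $n$ variables.
The conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} implies that the rank
$r=\rk E_0+\rk E_1$ of a non-contractible factorization is at least $2^{\lceil n/2\rceil}$
(see \cite{BW}). For quadrics this follows from Kn\"orrer periodicity, and Erman \cite{Erman} proved it
for generic polynomials of given degree and strength. A general bound, linear in $n$,
is due to Bruns \cite{Bruns}. More is known for Ulrich bundles, i.e., when $W$ is a form of degree $d$ and
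one of the two matrices is linear. Lopez, Raychaudhury and Takahashi \cite{LRT}
obtained a better linear bound in this case. Dhillon, Ramanathan and Visscher \cite{DRV}
found a $K$-theoretic divisibility of the rank, which gives the conjectured bound for even $d$.
Their divisor is exponential in $n$ for each fixed $d$, but it is trivial when all the prime factors
of $d$ are large compared to $n$.

Our main result (see Theorem \ref{main-thm}) shows that the class of a graded factorization in the
Grothendieck group can force its rank to be exponential, with no assumption on $d$ or on the shape
of the matrices. Let $W$ be quasihomogeneous of degree $d$, let $\alpha_i$ and $\beta_i$ be the degrees
of the generators of $E_0$ and $E_1$, and set $\zeta=e^{2\pi i/d}$. The number
$$Z(E)=\sum_i\zeta^{\alpha_i}-\sum_i\zeta^{\beta_i}$$
is the {\it central charge} of $E$ at the Gepner point (see \cite{Walcher, Toda}).
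It is one of the components of the Chern character computed in \cite{PV-HRR}. We prove that
$$|Z(E)|\le r^{\,j}\cdot(\pi/j)^n\quad\text{ for every integer } j\ge 2.$$
In particular, $r\ge |Z(E)|^{1/9}\cdot 1.124^{\,n}$. The precise form of the inequality is
an equality for the spinor factorization of a quadric in an even number of variables.

The proof is inspired by Walker's use of the second Adams operation in his solution of the total rank
conjecture \cite{Walker}. Adams operations on matrix factorizations were constructed
in \cite{BMTW} from cyclic tensor powers, but the $j$th tensor power of $E$ is a factorization of $jW$
and has no cohomology. We rescale the differentials of the $j$ factors so that their potentials
add up to zero. This destroys the cyclic symmetry, but the symmetry is restored by a rotation of the
variables through a small angle. The Lefschetz formula for this rotation has a small denominator,
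which forces the cohomology, and hence the rank, to be large. For $j=2$ the resulting formula is
a version of the M\"obius strip index studied by Hori and Walcher \cite{HW}.

The second goal of the paper is to obtain a bound that involves neither a grading nor
an Euler characteristic. Here the role of the central charge is played by the dimension $h_p(E)$ of the
space of endomorphisms up to homotopy of the restriction of $E$ to a general linear subspace
of dimension $p$. Theorem \ref{section-thm} applies to every isolated singularity.
For a form of degree $d$ it says that if $K\ge1$ and $h_p(E)\ge((d-1)/K)^p$ for some
$p\le n/(8K\log^2(2Kn))$, then $r^4\ge e^p/(p+2)$.

We do not prove the conjecture of \cite{BGS}. Our base $1.124$ is smaller than $\sqrt2$, and
our bounds degenerate when $Z(E)$, respectively $h_p(E)$, is too small.
For all non-contractible factorizations we get only the bound of
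Corollary \ref{all-cor}, which depends on the Loewy length of the Milnor ring.

The paper is organized as follows. Section \ref{complex-sec} collects elementary facts
about $\Z/2$-graded complexes. In Section \ref{cyclic-sec} we construct twisted cyclic powers
and prove the main theorem. Its consequences and some examples are given in Section \ref{cons-sec}.
Section \ref{section-sec} deals with linear sections.

\

{\it Notations and conventions}.
We work over $\C$. We denote by $S$ either $\C[x_1,\ldots,x_n]$ or its completion at
$\fm=(x_1,\ldots,x_n)$. A system of parameters is a sequence $t_1,\ldots,t_n\in\fm$ generating an ideal
that contains a power of $\fm$. Its Koszul complex $K(t_1,\ldots,t_n)$ is a resolution of $S/(t)$.
The rank of a $\Z/2$-graded free module is the total rank. For a complex $Y$ we write $H(Y)$ for
its total cohomology, and set $h(Y)=\dim_\C H(Y)$. Tensor products obey the Koszul sign rule,
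$\str$ is the supertrace, and $\log$ is the natural logarithm.

\section{Complexes with finite-dimensional cohomology}
\label{complex-sec}

By a {\it free complex} we mean a $\Z/2$-graded free $S$-module $Y$ of finite rank with an odd
$S$-linear differential of square zero. For a bounded complex $T$ of $S$-modules we view $Y\ot T$
as a $\Z/2$-graded complex.

\begin{lem}\label{length-lem}
Let $Y$ be a free complex. Then $T\mapsto H(Y\ot T)$ is a cohomological functor on the bounded
derived category of $S$-modules. If $H(T)$ is finite-dimensional and is killed by a power of $\fm$, then
$$h(Y\ot T)\le \rk Y\cdot h(T).$$
\end{lem}

\Pf . The functor $Y\ot ?$ preserves short exact sequences of complexes. A bounded acyclic complex is
a finite iterated extension of contractible ones, so this functor also preserves acyclicity.
This proves the first assertion. The second is reduced by d\'evissage to the case $T=S/\fm$,
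where $Y\ot T$ has dimension $\rk Y$.
\ed

\begin{lem}\label{ann-lem}
Let $Y$ be a free complex, and let $t_1,\ldots,t_n$ be a system of parameters such that
each $t_i\cdot\id_Y$ is homotopic to zero. Then the natural map $Y\to Y\ot K(t_1,\ldots,t_n)$ has a left
inverse, and
$$h(Y)\le 2^{-n}\rk Y\cdot\dim S/(t).$$
\end{lem}

\Pf . Set $Y_i=Y\ot K(t_1,\ldots,t_i)$. Then $Y_{i}$ is the cone of the multiplication by $t_{i}$ on
$Y_{i-1}$, which is homotopic to zero. Hence, $Y_i\simeq Y_{i-1}\oplus Y_{i-1}[1]$.
This gives the left inverse and shows that $h(Y_n)=2^nh(Y)$. Now apply Lemma \ref{length-lem}.
\ed

\begin{lem}\label{lef-lem}
Let $Y$ be a free complex with $h(Y)<\infty$. Let $g$ be an even $\C$-linear operator on $Y$ that commutes
with the differential and satisfies $g(x_iy)=c_ix_ig(y)$ for some constants $c_i$. Then
$$\str(g\,|\,H(Y))\cdot\prod_{i=1}^n(1-c_i)=\str(g\,|\,Y/\fm Y).$$
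\end{lem}

\Pf . Set $Y_i=Y/(x_1,\ldots,x_i)Y$. We have exact sequences of complexes with an operator
$$0\to (Y_{i-1},c_ig)\xrightarrow{\ x_i\ }(Y_{i-1},g)\to (Y_i,g)\to 0.$$
The exact hexagon of cohomology shows that $h(Y_i)<\infty$ and
$\str(g\,|\,H(Y_i))=(1-c_i)\str(g\,|\,H(Y_{i-1}))$.
Since $Y_n$ is finite-dimensional, the supertraces of $g$ on $Y_n$ and on $H(Y_n)$ agree.
\ed

The following standard observation provides the parameters needed in Lemma \ref{ann-lem}.
If $(E,\de)$ is a matrix factorization of $W$, then differentiating the identity $\de^2=W\cdot\id$
in some basis gives
\begin{equation}\label{jac-eq}
\de\circ\partial_i\de+\partial_i\de\circ\de=\partial_iW\cdot\id .
\end{equation}
Thus, the partial derivatives of $W$ act on $E$ by maps homotopic to zero.

\section{Twisted cyclic powers}
\label{cyclic-sec}

In this section and the next $S=\C[x_1,\ldots,x_n]$ is graded by positive integers $w_i=\deg x_i$,
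and $W\in S$ is homogeneous of degree $d$ with an isolated critical point at the origin.
The derivatives $\partial_iW$ form a system of parameters of degrees $d-w_i$, so
\begin{equation}\label{milnor-eq}
\dim S/(\partial_1W,\ldots,\partial_nW)=\prod_{i=1}^n\frac{d-w_i}{w_i}.
\end{equation}

\begin{defi}
A {\it graded matrix factorization} $E$ of $W$ consists of graded free modules
$E_0=\bigoplus_{i=1}^sS(-\alpha_i)$, $E_1=\bigoplus_{i=1}^sS(-\beta_i)$ and maps $\de_1:E_1\to E_0$ of degree $0$
and $\de_0:E_0\to E_1$ of degree $d$, such that $\de=\de_0+\de_1$ has square $W\cdot\id$. We set
$$b_E(t)=\sum_i t^{\alpha_i}-\sum_i t^{\beta_i},\qquad Z_m(E)=b_E(\zeta^m),\qquad Z(E)=Z_1(E),$$
where $\zeta=e^{2\pi i/d}$ and $m\in\Z$.
\end{defi}

The numbers $Z_m$ vanish on contractible factorizations and are additive on mapping cones, so they
depend only on the class of $E$ in the Grothendieck group of the homotopy category.

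For $c\in\C^*$ let $E^{c}$ denote the module $E$ with the differential $c\de_0+\de_1$.
This is a matrix factorization of $cW$. For $\xi\in\C^*$ let $[\xi]$ be the operator on $E$ that acts
by $\xi^k$ on elements of degree $k$. It is semilinear with respect to the automorphism
$x_i\mapsto\xi^{w_i}x_i$ of $S$. We have $[\xi]\de_1=\de_1[\xi]$ and $[\xi]\de_0=\xi^d\de_0[\xi]$, so
\begin{equation}\label{rot-eq}
[\xi]:E^{c}\to E^{c\xi^d}
\end{equation}
commutes with the differentials.

\begin{defi}
Let $j\ge2$ and let $\omega\ne1$ be a $j$th root of unity.
The {\it twisted cyclic power} of $E$ is the tensor product of matrix factorizations
$$Y_{j,\omega}(E)=E^{1}\ot_S E^{\omega}\ot_S\cdots\ot_S E^{\omega^{j-1}}.$$
\end{defi}

The square of its differential is $(1+\omega+\ldots+\omega^{j-1})W=0$, so $Y=Y_{j,\omega}(E)$ is a
free complex. If $t\cdot\id_E=\de\eta+\eta\de$ for an odd map $\eta$, then $\eta\ot\id\ot\cdots\ot\id$
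is a homotopy between $t\cdot\id_Y$ and zero. By \eqref{jac-eq} and Lemma \ref{ann-lem},
it follows that $h(Y)<\infty$.

Now choose $\xi$ with $\xi^d=\omega$. Since all the maps \eqref{rot-eq} are semilinear with respect to the
same automorphism of $S$, they define a map of complexes
$$[\xi]^{\ot j}:Y\to E^{\omega}\ot_S\cdots\ot_S E^{\omega^{j-1}}\ot_S E^{1}.$$
Let $\tau$ be the symmetry isomorphism that moves the last factor to the front.
Then $g_\xi=\tau\circ[\xi]^{\ot j}$ is an even operator on $Y$ commuting with the differential.

\begin{prop}\label{trace-prop}
One has
$$\str\big(g_\xi\,|\,H(Y_{j,\omega}(E))\big)\cdot\prod_{i=1}^n(1-\xi^{w_i})=b_E(\xi^j).$$
\end{prop}

\Pf . By Lemma \ref{lef-lem}, the left-hand side is the supertrace of $g_\xi$ on
$(E/\fm E)^{\ot j}$. Choose a homogeneous basis of $E/\fm E$. The operator $g_\xi$ permutes the
tensor products of basis vectors up to scalars, so only the vectors $v^{\ot j}$ contribute.
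If $v$ is even of degree $\alpha$, the contribution is $\xi^{j\alpha}$.
If $v$ is odd of degree $\beta$, then $g_\xi v^{\ot j}=(-1)^{j-1}\xi^{j\beta}v^{\ot j}$, while $v^{\ot j}$
has the parity of $j$. So the contribution is $-\xi^{j\beta}$.
\ed

\begin{thm}\label{main-thm}
Let $E$ be a graded matrix factorization of $W$ of rank $r$. Let $m\ge1$ and $j\ge2$ be integers such that
$j$ does not divide $m$.

(i) If $t_1,\ldots,t_n$ is a system of parameters such that each $t_i\cdot\id_E$ is homotopic to zero, then
$$|Z_m(E)|\le r^{\,j}\cdot\dim S/(t)\cdot\prod_{i=1}^n\Big|\sin\frac{\pi mw_i}{jd}\Big|.$$

(ii) One always has
$$|Z_m(E)|\le r^{\,j}\cdot\Big(\frac{\pi m}{j}\Big)^n .$$
In particular, $r\ge|Z_m(E)|^{1/9m}\cdot 1.124^{\,n/m}$ for every $m\ge 1$.
\end{thm}

\Pf . (i) Set $\xi=e^{2\pi im/jd}$ and $\omega=\xi^d$. Then $\omega^j=1$, $\omega\ne1$ and $\xi^j=\zeta^m$.
The complex $Y=Y_{j,\omega}(E)$ has rank $r^j$. The operator $g_\xi$ has finite order,
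so its supertrace on $H(Y)$ has absolute value at most $h(Y)$. By Proposition \ref{trace-prop},
$$|Z_m(E)|\le h(Y)\cdot\prod_{i=1}^n 2\Big|\sin\frac{\pi mw_i}{jd}\Big|.$$
On the other hand, $h(Y)\le2^{-n}r^j\dim S/(t)$ by Lemma \ref{ann-lem}.

(ii) Take $t_i=\partial_iW$ and use \eqref{milnor-eq} together with the inequality $|\sin x|\le|x|$.
For the last assertion take $j=9m$ and note that $(9/\pi)^{1/9}>1.124$.
\ed

\section{Lower bounds for graded factorizations}
\label{cons-sec}

First, we restate Theorem \ref{main-thm} in terms of Hilbert series.
Recall that the Betti numbers of a finitely generated graded module over $R=S/(W)$
are eventually constant (see \cite{Eisen}).

\begin{cor}\label{hilb-cor}
Let $M$ be a finitely generated graded $R$-module with the Hilbert series
$k_M(t)/\prod_i(1-t^{w_i})$, and let $\beta$ be the eventual value of its Betti numbers over $R$. Then
$$2\beta\ge|k_M(\zeta)|^{1/9}\cdot1.124^{\,n}.$$
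If $k_M(t)$ is not divisible by $1-t^d$, then also $2\beta\ge1.26^{\,n/d}$.
\end{cor}

\Pf . A sufficiently high syzygy of $M$ is the cokernel of $\de_1$ for a graded factorization $E$ of rank
$2\beta$, and the numerator of its Hilbert series is $b_E(t)$. For a free $R$-module this numerator
is divisible by $1-t^d$. Hence, $k_M(\zeta^m)=\pm Z_m(E)$ for all $m$, and the first inequality follows
from Theorem \ref{main-thm}(ii).

Under the last assumption some $Z_m(E)$ is a nonzero algebraic integer, so one of its Galois conjugates
has absolute value $\ge1$. Since $Z_0(E)=0$ and $Z_{-m}(E)=\overline{Z_m(E)}$, we get $|Z_m(E)|\ge1$
for some $1\le m\le d/2$. Therefore, $2\beta\ge1.124^{\,2n/d}\ge1.26^{\,n/d}$.
\ed

The central charge is not too small whenever every entry of both matrices has positive degree.

\begin{cor}\label{pos-cor}
Let $E\ne0$ be a graded factorization of rank $r$ such that $\alpha_i<\beta_l<\alpha_i+d$
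for all $i$ and $l$. Then $r\ge(2/d)^{2/7}\cdot1.142^{\,n}$.
\end{cor}

\Pf . Let $\alpha_-$ and $\alpha_+$ be the smallest and the largest of the $\alpha_i$. Set
$c=(\alpha_-+\alpha_+)/2$, $\theta(x)=2\pi(x-c)/d$ and $\gamma=\pi(\alpha_+-\alpha_-+1)/d$. By assumption,
$\pi/d\le\gamma\le\pi-\pi/d$ and
$$|\theta(\alpha_i)|\le\gamma-\frac{\pi}{d},\qquad
\gamma+\frac{\pi}{d}\le\theta(\beta_l)\le2\pi-\gamma-\frac{\pi}{d}.$$
Taking the real part of $e^{-2\pi ic/d}Z(E)$ we obtain
$$|Z(E)|\ge\frac r2\Big(\cos\big(\gamma-\frac{\pi}{d}\big)-\cos\big(\gamma+\frac{\pi}{d}\big)\Big)
=r\sin\gamma\,\sin\frac{\pi}{d}\ge\frac{4r}{d^2}.$$
It remains to apply Theorem \ref{main-thm}(ii) with $m=1$, $j=8$, and to note that $(8/\pi)^{1/7}>1.142$.
\ed

In the rest of this section we assume that all $w_i=1$.

\begin{ex}
(i) Let $n\ge3$, so that $W$ is irreducible, and let $\de_1$ be an $s\times s$ matrix of linear forms,
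with all $\alpha_i$ equal. Then $\det\de_1$ is proportional to a power of $W$, so $s\ge d$ and
$|Z(E)|=2s\sin(\pi/d)\ge4$. Hence, every factorization whose class in the Grothendieck group is
a nonzero multiple of $[E]$ has rank greater than $1.124^{\,n}$, whatever the degrees of its own entries.

(ii) Let $n$ be even and $W=\sum_{i=1}^{n/2}f_ig_i$, where $\deg f_i=e_i$. For the Fermat polynomial
any $e_i\in\{1,\ldots,d-1\}$ can occur. The tensor product of the factorizations $(f_i,g_i)$ has rank $2^{n/2}$ and
$|Z|=\prod_i2\sin(\pi e_i/d)$. If the $e_i$ take all the $d-1$ values equally often then $|Z|\ge1$,
because $\prod_{e=1}^{d-1}2\sin(\pi e/d)=d$. So the condition $|Z|\ge1$ allows
the degrees of the generators to be widely spread, and the base $1.124$ cannot be replaced by a number
greater than $\sqrt2$. For $d=2$ this example gives equality in
Theorem \ref{main-thm}(i), with $m=1$, $j=2$ and $t_i=x_i$.

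(iii) The stabilization of the residue field has rank $2^n$ and $|Z|=(2\sin(\pi/d))^n$, and the
variables act on it by maps homotopic to zero. For $m=1$, $j=2$ and $t_i=x_i$ the ratio of the two sides in
Theorem \ref{main-thm}(i) is $\cos^n(\pi/2d)$, which tends to $1$ as $d\to\infty$.
\end{ex}

\begin{rem}
(i) Let $W\neq 0$ be any form of degree $d\ge2$, and let $c$ be the codimension of its critical locus in $\C^n$.
By Bertini's theorem, the restriction of $W$ to a general subspace of dimension $c$ has an isolated
critical point. Restriction changes neither $r$ nor $b_E(t)$. Hence, Theorem \ref{main-thm}(ii) and both
corollaries hold for $W$, with $n$ replaced by $c$ in the exponents.

(ii) The conjecture of \cite{BGS} is stated in terms of the rank $\rho$ of the module $\coker\de_1$.
If $W$ is irreducible and the entries of $\de_1$ lie in $\fm$, then comparing degrees in
$\det\de_1=\mathrm{const}\cdot W^\rho$ gives $\rho\ge r/2d$. So the above bounds apply to $\rho$ at the cost of
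the factor $2d$.
\end{rem}

\section{Linear sections}
\label{section-sec}

Now let $S=\C[[x_1,\ldots,x_n]]$, and let $W\in\fm^2$ be any power series with an isolated critical point.
Fix $L\ge1$ such that $\fm^L\sub(\partial_1W,\ldots,\partial_nW)$, and set
$$\la=L+n-1.$$
For a form of degree $d$ we can take $L=n(d-2)+1$, which gives $\la/n=d-1$.

Let $E\neq 0$ be a matrix factorization of $W$ of rank $r$. The dg-algebra $A=\End_S(E)$ is a free complex of
rank $r^2$. By \eqref{jac-eq}, the elements $\partial_iW$ act on it by maps homotopic to zero.
For a linear subspace $\La\sub V=\C^n$ we denote by $S_\La$ the
corresponding quotient of $S$ and set $A_\La=A\ot S_\La$.

\begin{defi}
For $1\le p<n$ let $h_p(E)$ be the minimum of $h(A_\La)$ over all $p$-dimensional subspaces $\La\sub V$.
\end{defi}

For a form of degree $d$, Lemma \ref{ann-lem} applied on a general subspace gives
$h_p(E)\le r^2((d-1)/2)^p$. The next theorem shows that for small $p/n$ the constant $2$
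can be replaced by an arbitrarily large one, at the cost of a higher power of $r$.

\begin{thm}\label{section-thm}
Let $K\ge1$ be a real number and let $1\le p\le n/(8K\log^2(2Kn))$. Then
$$h_p(E)\le(p+2)\,e^{-p}\,r^4\Big(\frac{\la}{Kn}\Big)^p.$$
In particular, if $h_p(E)\ge(\la/Kn)^p$ then $r^4\ge e^p/(p+2)$.
\end{thm}

We will follow the class of $\id_E$ on the blow-up of the origin, where we allow poles of increasing
order along the exceptional divisor. For a variety proper over $V$ we write $R\Gamma$ and $\Gamma$
for the derived and the usual global sections, tensored with $S$ over $\C[V]$.
A morphism $s:S\to T$ in the derived category sends $\id_E\in H(A)$ to a class
$$[s]\in H(A\ot T),$$
which depends $S$-linearly on $s$. For a subspace $\La\sub V$ let $B_\La$ be its blow-up at the origin, and
let $D$ be the exceptional divisor. For an integer $a\ge0$ we set
$$U_\La(a)=R\Gamma(B_\La,\OO(aD)),\qquad u_\La(a)=[1]\in H(A\ot U_\La(a)).$$

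\begin{lem}\label{van-lem}
One has $u_V(\la)=0$.
\end{lem}

\Pf . The canonical bundle of $B_V$ is $\OO((n-1)D)$, and $R\Gamma(B_V,\OO(-aD))=\fm^a$ for $a\ge0$.
By Grothendieck duality, $U_V(a+n-1)\simeq R\Hom_S(\fm^a,S)$, compatibly with the inclusions of
the ideals $\fm^a$. The section $1$ generates $U_V(n-1)\simeq S$. Hence, up to a unit, the morphism
$1:S\to U_V(\la)$ is dual to the inclusion $\fm^L\sub S$.

Let $K_W$ be the Koszul complex of the elements $\partial_iW$. The composition
$$S\to U_V(\la)\to U_V(\la)\ot K_W\simeq R\Hom_S(\fm^L,S/(\partial W))$$
corresponds to the natural map $\fm^L\to S/(\partial W)$, which is zero. Thus, $u_V(\la)$ maps to zero in
$H(A\ot K_W\ot U_V(\la))$. But $A\to A\ot K_W$ has a left inverse by Lemma \ref{ann-lem}.
\ed

The next lemma is the key step. It says that on a suitable subspace
the class of $\id_E$ is almost killed by poles of a much smaller order. The line bundles in its proof are
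of the kind used by Eisenbud and Schreyer \cite{ES} to construct supernatural sheaves. We choose their
degrees using Chebyshev polynomials, as is customary in approximation problems (cf.\ \cite{LN}).

\begin{lem}\label{cheb-lem}
Let $1\le p<n$, let $0<\sigma<\la$ be a real number, and let $a=\lfloor\sigma\rfloor$.
There exists a subspace $\La\sub V$ of dimension $p$ such that
$$\dim\big(S\cdot u_\La(a)\big)\le2r^2\,\frac{\la^p}{p!}\,\exp\Big(-2(n-p)\sqrt{\sigma/\la}\Big).$$
\end{lem}

\Pf . Set $k=n-p$ and identify $V$ with the space of binary forms of degree $n-1$.
Multiplying a form of degree $p-1$ by $k$ linear forms we get a morphism
$$\nu:X=\PP^{p-1}\times(\PP^1)^k\to\PP(V),\qquad \nu^*\OO(1)=\OO(1,\ldots,1).$$
Let $\widetilde X$ be the total space of $\nu^*\OO(-1)$. It maps properly to $B_V$, and the pull-back of the
exceptional divisor is the zero section $D\simeq X$, with $\OO(D)|_D=\OO(-1,\ldots,-1)$.
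The fiber of $\widetilde X$ over a point $y\in(\PP^1)^k$ is $B_{\La_y}$, where
$\La_y\sub V$ is a subspace of dimension $p$. Set $u_y=u_{\La_y}(a)$. The module $S\cdot u_y$ is
killed by $\fm^L$, so it is finite-dimensional. Let $\kappa$ be the minimum of $\dim(S\cdot u_y)$ over all $y$.

Given positive integers $f_1,\ldots,f_k$, let $\LL$ be the pull-back to $\widetilde X$ of the line bundle
$\OO(0,f_1-1,\ldots,f_k-1)$, and set $T_c=R\Gamma(\widetilde X,\LL(cD))$. Consider the map
$$\phi:\Gamma(\widetilde X,\LL)\to H(A\ot T_a),\qquad s\mapsto[s].$$
We are going to estimate the dimension of its image from both sides.

For a section $s$ of $\LL$ the morphism $s:S\to T_\la$ factors through $1:S\to U_V(\la)$.
By Lemma \ref{van-lem}, the image of $\phi$ is contained in the kernel of
$H(A\ot T_a)\to H(A\ot T_\la)$. For $c\ge1$ the cone of $T_{c-1}\to T_c$ is
$R\Gamma(X,\OO(-c,f_1-1-c,\ldots,f_k-1-c))$. By the K\"unneth formula, its cohomology has dimension
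$\binom{c-1}{p-1}\prod_l|f_l-c|$. Hence, Lemma \ref{length-lem} gives
$$\dim\operatorname{im}\phi\le r^2\sum_{c=a+1}^{\la}\binom{c-1}{p-1}\prod_{l=1}^k|f_l-c|.$$

On the other hand, choose subsets $G_l\sub\PP^1$ with $f_l$ elements, and set $G=G_1\times\ldots\times G_k$.
Before the completion, the space of sections of $\LL$ is
$$\bigoplus_{c\ge0}H^0(\PP^{p-1},\OO(c))\ot\bigotimes_{l=1}^kH^0(\PP^1,\OO(f_l-1+c)).$$
By interpolation on each $\PP^1$, the restriction to the fibers over $G$ gives a surjection
$\Gamma(\widetilde X,\LL)\to\bigoplus_{y\in G}S_{\La_y}$. Therefore, the composition of $\phi$ with
the restriction map $H(A\ot T_a)\to\bigoplus_{y\in G}H(A\ot U_{\La_y}(a))$ has image
$\bigoplus_{y\in G}S\cdot u_y$. We conclude that
\begin{equation}\label{key-eq}
\kappa\prod_{l=1}^kf_l\le r^2\sum_{c=a+1}^{\la}\binom{c-1}{p-1}\prod_{l=1}^k|f_l-c|.
\end{equation}

This inequality is trivially true if some $f_l=0$. On every unit cube with integer vertices both of its sides are
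affine in each $f_l$ separately. Hence, \eqref{key-eq} holds for all real $f_l\ge0$.
Let us take for $f_1,\ldots,f_k$ the roots of
$$q(z)=C_k\Big(\frac{\la+\sigma-2z}{\la-\sigma}\Big),$$
where $C_k$ is the Chebyshev polynomial, $C_k(\cos\theta)=\cos k\theta$. These roots lie in $(\sigma,\la)$.
We have $|q|\le1$ on $[\sigma,\la]$, while
$$q(0)\ge\frac12\Big(\frac{\sqrt\la+\sqrt\sigma}{\sqrt\la-\sqrt\sigma}\Big)^k
\ge\frac12\exp\big(2k\sqrt{\sigma/\la}\big).$$
Since $\prod_l|f_l-c|/\prod_lf_l=|q(c)|/q(0)$ and
$\sum_{c=1}^{\la}\binom{c-1}{p-1}=\binom{\la}{p}\le\la^p/p!$, the assertion follows from \eqref{key-eq}.
\ed

Next, we use the algebra structure to pass from the class of $\id_E$ to the whole cohomology.

\begin{lem}\label{alg-lem}
Let $\La\sub V$ be a subspace of dimension $p\ge1$, let $a\ge0$ be an integer, and set
$\kappa=\dim(S\cdot u_\La(a))$. Then
$$h(A_\La)\le p\,r^2\binom ap+2^{-p}\,p!\,r^2\kappa .$$
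\end{lem}

\Pf . In this proof we work over $S_\La$. Let $J\sub S_\La$ be the annihilator of $u_\La(a)$, so that
$\dim S_\La/J=\kappa$. Suppose that $\kappa>0$. Lech's inequality \cite{Lech} states that
the multiplicity of an ideal of finite colength $\kappa$ in a regular local ring of dimension $p$
is at most $p!\,\kappa$. Taking generators of a minimal reduction of $J$ we get
$g_1,\ldots,g_p\in J$ with
$$h(K(g_1,\ldots,g_p))=\dim S_\La/(g_1,\ldots,g_p)\le p!\,\kappa.$$
If $\kappa=0$, the same inequality holds with all $g_i=1$.

Define $Q$ by the exact triangle $Q\to S_\La\to U_\La(a)\to Q[1]$. Filtering by the order of the pole we get
$$h(Q)\le\sum_{c=1}^a\dim H^*(\PP^{p-1},\OO(-c))=\binom ap.$$
Since $g_iu_\La(a)=0$, the class of $g_i\cdot\id$ in $H(A_\La)$ comes from a cocycle $z_i\in A_\La\ot Q$.
The complex $A_\La\ot Q$ is a dg-module over $A_\La$. Hence, the multiplication by $g_i$ on $A_\La$ is homotopic
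to the composition
$$A_\La\to A_\La\ot Q\to A_\La,$$
where the first map is $b\mapsto bz_i$.

Set $A_i=A_\La\ot K(g_1,\ldots,g_i)$. This is a free complex of rank $2^ir^2$. By the above, the action of $g_{i+1}$ on
$H(A_i)$ factors through $H(A_i\ot Q)$. So by Lemma \ref{length-lem}, it has rank at most $2^ir^2\binom ap$.
Since $A_{i+1}$ is the cone of $g_{i+1}$ on $A_i$, we obtain
$$h(A_{i+1})\ge2h(A_i)-2^{i+1}r^2\binom ap.$$
Dividing by $2^{i+1}$ and summing over $0\le i<p$ gives
$h(A_\La)\le p\,r^2\binom ap+2^{-p}h(A_p)$. Finally, $h(A_p)\le r^2p!\,\kappa$ by Lemma \ref{length-lem}.
\ed

\noindent
{\it Proof of Theorem \ref{section-thm}}.
The assumption on $p$ implies that $p\le n/2$. Set $\sigma=p\la/(e^2Kn)$, so that $0<\sigma<\la$.
Lemmas \ref{cheb-lem} and \ref{alg-lem} give
$$h_p(E)\le p\,r^2\,\frac{\sigma^p}{p!}+2r^4\Big(\frac{\la}{2}\Big)^p\exp\Big(-2(n-p)\sqrt{\sigma/\la}\Big).$$
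In the first term $\sigma^p/p!\le(e\sigma/p)^p=(\la/eKn)^p$. In the second term
$$2(n-p)\sqrt{\sigma/\la}\ge\frac1e\sqrt{\frac{pn}{K}}\ge\frac{\sqrt8}{e}\,p\log(2Kn)\ge p\log(2Kn),$$
so this term is at most $2r^4(\la/4Kn)^p\le2r^4(\la/eKn)^p$. Adding the two estimates
we get the required inequality.
\ed

\begin{cor}\label{all-cor}
Let $p=\lfloor n^2/(8\la\log^2(2\la))\rfloor$. Then every non-contractible matrix factorization of $W$ has
rank at least $(e^p/(p+2))^{1/4}$.
\end{cor}

\Pf . We can assume that $p\ge1$. A non-contractible factorization has a nonzero direct summand whose
differential vanishes modulo $\fm$ (see \cite{Eisen}). The identity of this summand is not homotopic to zero on any
subspace, so $h_p(E)\ge1$. Now apply Theorem \ref{section-thm} with $K=\la/n$.
\ed

\begin{rem}
Let $W$ be a form of degree $d$ and let $E$ be graded. Applying Lemma \ref{lef-lem} to the conjugation by
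$[\zeta]$ on the endomorphisms of $E|_\La$, we get
$$h_p(E)\ge|Z(E)|^2\cdot(d/2\pi)^p.$$
Thus, the condition $|Z(E)|\ge1$ implies the hypothesis of Theorem \ref{section-thm} with $K=2\pi$.
The latter hypothesis is weaker, since $h_p(E)$ is a dimension and not an alternating sum.
For this generality we pay with the factor $\log^2n$ in the exponent.
\end{rem}

\end{document}
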